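# Generic equations over skew-fields

Claude

*Autonomous unpublished manuscript*

## Introduction

Gelfand and Retakh [GR] solved linear systems over a skew-field by means of quasideterminants, and proved Bezout and Vieta theorems for one equation in one unknown. In commutative algebra the next step is the theory of polynomial systems. Its first fact is that $r$ generic forms in $n$ unknowns have a common nonzero zero exactly when $r<n$. In this paper we find what replaces this fact over skew-fields.

The number of unknowns turns out not to be the bound. For equations of degrees $d_1,\dots ,d_r$ its place is taken by the Golod–Shafarevich polynomial
$$P(\tau)=1-n\tau+\tau^{d_1}+\dots+\tau^{d_r}.$$
Call a system of noncommutative polynomials *generic* if the coefficients of its leading forms are algebraically independent over the prime field. The lower terms may be arbitrary. Our main result (Theorem 3.1.1) is the following.

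*Suppose that $P(1/a)\le 0$ for a positive integer $a$, or that $1-n\tau+18\sum\tau^{d_j}\le0$ for some $0<\tau\le1$. Then a generic system has a nonzero zero in a skew-field. Moreover, the algebra defined by the system embeds in a skew-field.*

For $r$ generic forms of the same degree this gives the first column of the table below. The second column follows from known examples of finite-dimensional algebras.

| | a nonzero zero exists if | none exists if |
|---|---|---|
| quadratic forms | $r\le n^2/4$ | $r>(n^2+n)/4$ |
| forms of degree $d$ | $r\le n^d/(50d)$ | $r\ge 2n^d/d$ |

Thus exponentially many generic equations in two unknowns can be solved simultaneously. Also, $n\ge4$ quadratic forms in $n$ unknowns have no resultant.

Behind these results is an implicit function theorem. A zero of a system survives every small perturbation, in a larger skew-field, if and only if the differentials of the equations are independent in a free bimodule. Over a skew-field a free bimodule of rank one may contain free bimodules of every rank, so this condition does not force $r\le n$. What it does force, for a nonzero zero of forms, is that $P(\tau)\le 0$ for some $0<\tau\le 1$ (Theorem 4.1.1). The same method extends Cohn's embedding theorem for filtered rings [C], [L] beyond Ore domains.

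Golod and Shafarevich [GS] showed that their inequality makes an algebra infinite-dimensional. Anick [A], [A1] studied the Hilbert series of generic algebras and the relations that give global dimension two. These results produce no homomorphisms to skew-fields; indeed, an infinite-dimensional algebra may be nil. For the embedding problem in general see [C2], [B]. We use Cohn's theory of firs throughout. The equation $ax-xb=c$ was solved in extension skew-fields by Cohn [C1], and Makar-Limanov [ML] solved a nonlinear equation term by term in a skew-field of series. The map $z\mapsto([x_1,z],[x_2,z])$, which becomes surjective in Chapter I, is an analogue of an example of Ornstein and Weiss [OW].

We do not close the gaps between the two columns of the table. The bound $n^2/4$ is proved here to be exact only for nonsingular zeros. We also do not know whether "generic" can be replaced by a Zariski open condition.

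Chapter I treats two-sided linear equations. Chapter II contains the implicit function theorem and the embedding theorem for filtered algebras. The main theorem is proved in Chapter III, and the upper bounds in Chapter IV.

## I. Linear equations

### §1.1 Preliminaries

**I.1.1. Bimodules.** Let $k$ be a commutative field of any characteristic. All rings are $k$-algebras, $k$ acts centrally on all bimodules, and $\otimes$ means $\otimes_k$.

For a skew-field $D$ put $D^e=D\otimes D^{\rm op}$. A $D$-bimodule is a left $D^e$-module, with $(u\otimes v)m=umv$. Elements $m_1,\dots,m_r$ of a bimodule are *independent* if $\sum\lambda_jm_j=0$, $\lambda_j\in D^e$, implies that all $\lambda_j=0$.

If $E\supset D$ is a larger skew-field, the functor $N\mapsto E\otimes_DN\otimes_DE$ is exact. Hence *independent elements of a free $D$-bimodule remain independent over $E$*.

**I.1.2. Three theorems of Cohn.** We use the following facts.

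a) Let $R=\bigcup_{m\ge0}R_m$ be a filtered ring whose associated graded ring is the tensor ring $T_D(N)$ of a bimodule $N$ over a skew-field $D$. Then $R$ satisfies the weak algorithm, hence is a fir, and hence embeds in a skew-field [C3, §§2.4, 2.6, 7.5].

b) Let $K$ be the free skew-field on variables $x=(x_1,\dots,x_a)$. A homomorphism from $k\langle x\rangle$ to a ring extends uniquely to $K$, provided it inverts all matrices that are invertible over $K$ [C3, §7.5]. For one variable, $K=k(x)$.

c) Any two skew-fields over $k$ are contained in a third one [C2, §5.3].

### §1.2 Solutions of two-sided linear systems

**I.2.1. Extension of bimodule maps.**

**Lemma 1.2.1.** *Let $N\subset N'$ be $D$-bimodules and $\varphi:N\to D$ a bimodule map. There is a skew-field $E\supset D$ such that $\varphi$ extends to a $D$-bimodule map $N'\to E$.*

*Proof.* Put $Q=(D\oplus N')/\{(\varphi(m),-m):m\in N\}$. The map $D\to Q$ is injective, and the image $e$ of $1$ commutes with $D$. Let $R=T_D(Q)/(e-1)$. The natural map $N'\to R$ extends $\varphi$, so it is enough to show that $R$ contains $D$ and embeds in a skew-field.

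Choose a left $D$-basis $\{e\}\cup\{p_i\}$ of $Q$. The words in the $p_i$ span $R$ as a left $D$-space. Let $W$ be the left $D$-space having these words as a basis. Then $Q\otimes_DW$ has the left basis $e\otimes w$, $p_i\otimes w$. Define a left linear map $Q\otimes_DW\to W$ by
$$e\otimes w\mapsto w,\qquad p_i\otimes w\mapsto p_iw .$$
It makes $W$ a left $T_D(Q)$-module. Since $e$ commutes with $D$, it acts as the identity, so $W$ is an $R$-module. Acting on the empty word, we see that the words are linearly independent in $R$.

Filter $R$ by the length of words. The natural surjection $T_D(Q/De)\to\operatorname{gr}R$ takes a left basis to a left basis, so it is an isomorphism. Now apply I.1.2 a). $\square$

A two-sided linear form $\ell(z)=\sum u\,z_i\,v$ with coefficients in $D$ is an element of the free bimodule on $z_1,\dots,z_n$.

**Theorem 1.2.2.** *A system $\ell_j(z)=c_j$, with $c_j\in D$, has a solution in some skew-field $E\supset D$ if and only if $\sum\lambda_j\ell_j=0$ implies $\sum\lambda_jc_j=0$ for $\lambda_j\in D^e$. In particular, if the $\ell_j$ are independent, the system is solvable for any right-hand sides.*

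*Proof.* Necessity is clear. Conversely, the condition says that $\ell_j\mapsto c_j$ defines a bimodule map on the sub-bimodule generated by the $\ell_j$. Extend it to the free bimodule by Lemma 1.2.1. The images of the $z_i$ form a solution. $\square$

**I.2.2. Commutators.** For $x\in D$ put $\xi_x=x\otimes1-1\otimes x\in D^e$, so that $\xi_xm=[x,m]$ in any bimodule. For a word $w=x_{i_1}\cdots x_{i_s}$ put
$$\xi_w=\xi_{x_{i_1}}\cdots\xi_{x_{i_s}},\qquad \operatorname{ad}_wz=[x_{i_1},[\dots[x_{i_s},z]\dots]].$$
A *suffix code* is a finite set of words none of which is a final segment of another.

**Lemma 1.2.3.** *Let $D$ contain the free skew-field $K$ on $x_1,\dots,x_a$, and let $S$ be a suffix code in these letters. Then the elements $\xi_w$, $w\in S$, of $D^e$ are independent.*

*Proof.* We may take $D=K$. First we treat the one-letter words, where the statement is well known (cf. [BD]).

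Let $\Omega$ be the free $K$-bimodule on $dx_1,\dots,dx_a$, and give $K\oplus\Omega$ the ring structure with $\Omega^2=0$. By I.1.2 b), the assignment $x_i\mapsto x_i+dx_i$ extends to $K$ and yields a derivation $d:K\to\Omega$. The $k$-linear map $u\otimes v\mapsto(du)v$ sends
$$(u\otimes v)\xi_{x_i}=ux_i\otimes v-u\otimes x_iv$$
to $u\,dx_i\,v$. Hence $\sum\lambda_i\xi_{x_i}=0$ implies $\sum\lambda_i\,dx_i=0$, and so all $\lambda_i=0$.

If $S$ contains the empty word, it contains nothing else and there is nothing to prove. Otherwise group a relation $\sum\lambda_w\xi_w=0$ by the last letter of $w$. By the above, $\sum_{w'}\lambda_{w'x_i}\xi_{w'}=0$ for each $i$. The words $w'$ again form a suffix code, and we conclude by induction on length. $\square$

**Corollary 1.2.4.** *For any finite array $c_{il}\in D$ there are elements $x_i,z_l$ of a skew-field $E\supset D$ such that $[x_i,z_l]=c_{il}$ for all $i,l$.*

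*Proof.* By I.1.2 c) we may assume that $D$ contains a free skew-field on the $x_i$. The forms $[x_i,z_l]$ are independent by Lemma 1.2.3, and Theorem 1.2.2 applies. $\square$

### §1.3 Failure of parameter counts

This section is not used later. It shows how far Corollary 1.2.4 is from commutative behaviour.

A *linear circuit* is an acyclic directed graph with weights on its edges and with marked inputs and outputs. It computes the matrix whose $(i,j)$ entry is the sum, over all paths from input $i$ to output $j$, of the ordered products of the weights. Over commutative fields, an $n\times n$ matrix with algebraically independent entries needs $n^2$ edges.

**Theorem 1.3.1.** *Every $n\times n$ matrix $T$ over a skew-field $D$ is computed by a linear circuit with $O(n\log^2n)$ edges and weights in an extension of $D$.*

*Proof.* We may take $n=2^s$. Write $n=n_1n_2$ with $n_1=2^{\lfloor s/2\rfloor}$, and index rows and columns by pairs. By Corollary 1.2.4 there are matrices $X,Z$ of orders $n_1,n_2$ with
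$$T_{(i_1,i_2),(j_1,j_2)}=[X_{i_1j_1},Z_{i_2j_2}].$$
This means that
$$T=(X\otimes1)(1\otimes Z)-(1\otimes Z)(X\otimes1).$$
Apply the same procedure to $X$ and $Z$ in further extensions. If $2^s\sigma(s)$ edges suffice for order $2^s$, we may take $\sigma(1)=2$ and
$$\sigma(s)=2\sigma(\lfloor s/2\rfloor)+2\sigma(\lceil s/2\rceil)+4.$$
Hence $\sigma(s)=O(s^2)$. $\square$

**Example.** Every tensor $T_{ilj}$ of format $n\times m\times n$ has rank at most $2n$ over a suitable skew-field. Indeed, solve $[X_{ij},z_l]=T_{ilj}$. Then
$$T_{ilj}=\sum_\rho X_{i\rho}\,z_l\,\delta_{\rho j}-\sum_\rho\delta_{i\rho}\,z_l\,X_{\rho j}.$$

## II. The implicit function theorem

### §2.1 Nonsingular zeros

**II.1.1. Definition.** A *polynomial over $D$* is an element of the free product of $D$ and $k\langle z_1,\dots,z_n\rangle$ over $k$. For $\alpha\in D^n$, the *differential* $df(\alpha)$ is the part of $f(\alpha+dz)$ of degree one in $dz$. It lies in the free $D$-bimodule on $dz_1,\dots,dz_n$.

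**Definition 2.1.1.** A common zero $\alpha\in D^n$ of $f_1,\dots,f_r$ is *nonsingular* if $df_1(\alpha),\dots,df_r(\alpha)$ are independent.

By I.1.1, a nonsingular zero remains nonsingular in every extension of $D$.

**II.1.2. Lifting of zeros.** Denote by $E((t^{\mathbb Q}))$ the skew-field of series $\sum e_\gamma t^\gamma$, $e_\gamma\in E$, in a central variable $t$, with well-ordered support in $\mathbb Q$. We use Neumann's lemma [N]: the additive monoid generated by a well-ordered set of positive rationals is well-ordered, and each of its elements is a sum of its nonzero elements in only finitely many ways.

**Theorem 2.1.2.** *Let $\alpha^0\in D^n$ be a zero of a system $f^0=(f^0_1,\dots,f^0_r)$ over $D$.*

*i) Suppose that $\alpha^0$ is nonsingular. Let $f=f^0+\sum_{\gamma>0}t^\gamma f^\gamma$ be a series with well-ordered support whose coefficients $f^\gamma$ are systems over $D$. Then for some skew-field $E\supset D$ the system $f$ has a zero*
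$$\alpha=\alpha^0+\sum_{\gamma>0}t^\gamma\alpha^\gamma\in E((t^{\mathbb Q}))^n .$$

*ii) Suppose that $\alpha^0$ is singular. Then there are $D'\supset D$ and $c\in D'^{\,r}$ such that $f^0(z)=tc$ has no solution in $E[[t]]^n$ with constant term $\alpha^0$, for any $E\supset D'$.*

*Proof.* i) Let $\Gamma$ be the monoid generated by the support of $f$. We look for $\alpha$ supported on $\Gamma$. For $\gamma\in\Gamma$, $\gamma>0$, the coefficient of $t^\gamma$ in $f(\alpha)$ is
$$df^0(\alpha^0)[\alpha^\gamma]+c^\gamma .$$
Here the first term is the differential evaluated at $dz=\alpha^\gamma$. The second is a finite sum involving only elements of $D$ and the $\alpha^\beta$ with $\beta<\gamma$.

Use transfinite induction on $\gamma$. Suppose that the $\alpha^\beta$, $\beta<\gamma$, have been found in an increasing chain of skew-fields. The differentials are independent over the union of this chain. By Theorem 1.2.2, the system $df^0(\alpha^0)[\alpha^\gamma]=-c^\gamma$ has a solution in an extension of the union. Finally, take for $E$ the union of all the skew-fields constructed.

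ii) Let $\sum\lambda_j\,df^0_j(\alpha^0)=0$ with, say, $\lambda_1\ne0$. Embed the tensor ring of the free $D$-bimodule on one generator $c_1$ in a skew-field $D'$. Put $c=(c_1,0,\dots,0)$. The coefficient $\alpha^1$ of $t$ in a solution would satisfy $df^0(\alpha^0)[\alpha^1]=c$. This gives $\lambda_1c_1=0$, which is false. $\square$

**Example.** Let $h_{il}(x,z)$, $1\le i\le a$, $1\le l\le b$, be any polynomials of degree at most one over $D$. The system of $ab$ equations
$$[x_i,z_l]=h_{il}(x,z)$$
in $a+b$ unknowns has a solution in an extension of $D$. Indeed, after dividing the unknowns by $t$ it becomes a perturbation of $[x_i,z_l]=0$. The latter system has the nonsingular zero at which the $x_i$ are free and $z_l=0$.

### §2.2 Deformations and filtered algebras

**II.2.1. Flat deformations.** For flat deformations the criterion does not depend on a presentation. The proof uses Gerstenhaber's obstruction cocycle [G].

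**Theorem 2.2.1.** *Let $\varphi:A\to D$ be a homomorphism to a skew-field with $\operatorname{Tor}^A_2(D,D)=0$. Let $\mathcal A$ be a $k[t]$-algebra without $t$-torsion such that $\mathcal A/t\mathcal A=A$. Then $\varphi$ lifts to a homomorphism of $k[t]$-algebras $\mathcal A\to E[[t]]$ for some skew-field $E\supset D$.*

*Proof.* Suppose that we have a lift $\mathcal A\to E[t]/(t^s)$, $s\ge1$. The module $\mathcal A/t^{s+1}\mathcal A$ is free over $k[t]/(t^{s+1})$. So this homomorphism lifts to a $k[t]$-linear map $\psi:\mathcal A\to E[t]/(t^{s+1})$. Write
$$\psi(xy)-\psi(x)\psi(y)=t^sc(\bar x,\bar y),$$
where the bar denotes reduction modulo $t$. By associativity, $c:A\otimes A\to E$ is a Hochschild cocycle.

The bar complex $B_p=E\otimes A^{\otimes p}\otimes E$ computes
$$\operatorname{Tor}_p^A(E,E)=E\otimes_D\operatorname{Tor}_p^A(D,D)\otimes_DE ,$$
so it is exact at $B_2$. The cocycle $c$ defines a bimodule map $B_2\to E$ vanishing on $\partial B_3$. This map therefore factors through $\partial B_2\subset B_1$. By Lemma 1.2.1 it extends to a map $B_1\to E'$ for some $E'\supset E$. We obtain a linear map $\eta:A\to E'$ with
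$$c(x,y)=x\eta(y)-\eta(xy)+\eta(x)y .$$
Then $x\mapsto\psi(x)+t^s\eta(\bar x)$ is multiplicative modulo $t^{s+1}$. It takes $1$ to an idempotent congruent to $1$ modulo $t$, hence to $1$. Continue in this way and take the union of the skew-fields. $\square$

**II.2.2. An embedding theorem.**

**Corollary 2.2.2.** *Let $R=\bigcup_{m\in\mathbb Z}R_m$ be an algebra with an increasing filtration such that $\bigcap R_m=0$. Suppose that $\operatorname{gr}R$ embeds in a skew-field $D$ with $\operatorname{Tor}_2^{\operatorname{gr}R}(D,D)=0$. Then $R$ embeds in a skew-field.*

*Proof.* Apply Theorem 2.2.1 to the Rees algebra $\bigoplus R_mt^m$ and invert $t$. This gives a homomorphism $R\to E((t))$. If $x\in R_m\setminus R_{m-1}$, the image of $xt^m$ has nonzero constant term. So the homomorphism is injective. $\square$

If $\operatorname{gr}R$ is an Ore domain, its skew-field of fractions is flat over it. We thus recover Cohn's theorem [C] for algebras over a field. The hypothesis also holds whenever $\operatorname{gr}R=k\langle z\rangle/(f)$ and the embedding is a nonsingular zero of $f$. Indeed, $\operatorname{Tor}_2$ is a quotient of the bimodule of relations among the differentials.

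**Remark.** The hypothesis on $\operatorname{Tor}_2$ cannot be dropped, as a variant of Malcev's example [M] shows. Let $R$ have eight generators and the relations
$$by=ax,\qquad dy=cx,\qquad bv=au,\qquad dv=cu+1 .$$
The left-hand sides do not overlap, so $\operatorname{gr}R$ is given by the same relations without the term $1$. It embeds in the free algebra on $b,d,x,u,g$ by $a=bg$, $c=dg$, $y=gx$, $v=gu$. But for nonzero elements of a skew-field the first three relations imply $dv=cu$. So $R$ does not embed in a skew-field.

## III. Generic systems

### §3.1 The main theorem

Let $f_1,\dots,f_r\in k\langle z_1,\dots,z_n\rangle$ have degrees $d_1,\dots,d_r\ge1$, and let $n\ge2$. The system is *generic* if the $n^{d_1}+\dots+n^{d_r}$ coefficients of its leading forms are algebraically independent over the prime field $k_0$.

**Theorem 3.1.1.** *Suppose that one of the following conditions holds:*

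*i) $\sum_ja^{1-d_j}\le n-a$ for some positive integer $a$, that is, $P(1/a)\le0$;*

*ii) $18\sum_j\tau^{d_j}\le n\tau-1$ for some $0<\tau\le1$.*

*Then for every generic system the algebra $A=k\langle z\rangle/(f_1,\dots,f_r)$ is infinite-dimensional and embeds in a skew-field. In particular, the system has a nonzero zero in a skew-field.*

For equations of the same degree $d\ge 2$ put
$$G(n,d)=\max_{\tau>0}\frac{n\tau-1}{\tau^d}=\frac{(d-1)^{d-1}}{d^d}\,n^d .$$
The maximum is attained at $\tau=d/((d-1)n)\le1$, and $G(n,d)\ge n^d/(ed)$.

**Corollary 3.1.2.** *An algebra given by $r$ generic equations of degree $d\ge2$ in $n$ unknowns embeds in a skew-field in each of the following cases:*

*a) $d=2$ and $r\le n^2/4$;*

*b) $d$ divides $n$ and $r\le G(n,d)$;*

*c) $r\le n^d/(50d)$.*

*Proof.* For a) and b) use condition i) with $a=\lceil n/2\rceil$ and $a=n-n/d$ respectively. For c) use condition ii) and the inequality $18e<50$. $\square$

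**Corollary 3.1.3.** *Let $d=2$ and $n\ge4$, or $d\ge3$ and $n\ge3$. Then $n$ forms of degree $d$ in $n$ unknowns have no resultant. That is, no nonzero polynomial in their coefficients vanishes on all systems that have a nonzero zero in a skew-field.*

*Proof.* Condition i) holds with $a=2$. $\square$

We prove the theorem in two steps. In §3.2 we reduce it to finding one special system with a nonsingular zero. In §3.3 we construct such systems.

### §3.2 From special systems to generic ones

**III.2.1. Faithful zeros.** A zero of $g_1,\dots,g_r\in k\langle z\rangle$ is *faithful* if it defines an embedding of $k\langle z\rangle/(g)$.

**Proposition 3.2.1.** *If homogeneous Lie polynomials $g_1,\dots,g_r$ have a nonsingular zero, they have a faithful nonsingular zero.*

*Proof.* Let $\alpha\in D^n$ be a nonsingular zero. The algebra $k\langle z\rangle/(g)$ is the enveloping algebra $U$ of a graded Lie algebra $L$. By the Poincaré–Birkhoff–Witt theorem, $D\otimes U$ has a filtration whose graded ring is $D\otimes\operatorname{Sym}L$. This is a polynomial ring over $D$ in central variables, hence an Ore domain. By Corollary 2.2.2, $D\otimes U$ embeds in a skew-field $F$.

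Let $s$ be a central variable and $\bar z_i$ the generators of $U$. Put
$$\beta_i=\alpha_i+s\bar z_i\in F((s)).$$
Every $\alpha_i$ commutes with every $\bar z_j$, and the $g_j$ are homogeneous Lie polynomials. Hence
$$g_j(\beta)=g_j(\alpha)+s^{\deg g_j}g_j(\bar z)=0 .$$
If a nonzero $h\in U$ has top homogeneous component $h_m$, the coefficient of $s^m$ in $h(\beta)$ is $1\otimes h_m\ne0$. So $\beta$ is faithful.

To see that $\beta$ is nonsingular, consider the homomorphism
$$F((s))^e\to F^e((s))((s')),\qquad \sum u_is^i\otimes\sum v_js^j\ \mapsto\ \sum(u_i\otimes v_j)s^is'^{\,j}.$$
It is injective. Indeed, write an element of the kernel as a sum of tensors whose right factors are linearly independent over $k$. Apply a $k$-linear functional $F\to k$ to the coefficient of one power of $s$ in the left factors. All the resulting scalars vanish, so the left factors are zero.

Under this homomorphism $dg_j(\beta)$ becomes a polynomial in $s,s'$ with constant term $dg_j(\alpha)$. Suppose that $\sum\lambda_j\,dg_j(\beta)=0$ with some $\lambda_j\ne0$. Take the lowest monomial in $s,s'$ occurring in any $\lambda_j$, comparing exponents of $s'$ first. Its coefficients give a nontrivial relation among the $dg_j(\alpha)$ over $F$, a contradiction. $\square$

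**III.2.2. A generic system as a perturbation.**

**Proposition 3.2.2.** *Let $g_1,\dots,g_r$ be homogeneous Lie polynomials over $k_0$ of degrees $d_1,\dots,d_r$. Suppose that for every ground field $k_1\supset k_0$ they have a nonzero nonsingular zero in a skew-field over $k_1$. Then the conclusion of Theorem 3.1.1 holds for generic systems of these degrees.*

*Proof.* Let $f$ be a generic system over $k$. Denote by $c=(c_\nu)$ the coefficients of its leading forms, and by $c^0_\nu\in k_0$ the corresponding coefficients of $g$.

Complete $c$ to a transcendence basis $(c,c'')$ of $k$ over $k_0$. Take new indeterminates $c'_\nu$, and let $k_1$ be the algebraic closure of $k_0(c',c'')$. The field $k_1((t^{\mathbb Q}))$ is algebraically closed [Mc]. The elements $c^0_\nu+tc'_\nu$ and $c''$ are algebraically independent over $k_0$. Hence there is an embedding
$$k\subset k_1((t^{\mathbb Q})),\qquad c_\nu\mapsto c_\nu^0+tc'_\nu .$$
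For a large integer $N$ we then have
$$t^{Nd_j}f_j(t^{-N}z)=g_j(z)+\text{terms of positive order in }t .$$

Now work over the ground field $k_1$. By Proposition 3.2.1, $g$ has a faithful nonsingular zero $\beta$. By Theorem 2.1.2, $f$ has a zero
$$\alpha=t^{-N}(\beta+\text{terms of positive order})$$
in some $E((t^{\mathbb Q}))$. The centre of this skew-field contains $k$. We get a homomorphism of $k$-algebras $A\to E((t^{\mathbb Q}))$, and it remains to prove that it is injective.

Choose a set $\mathcal B$ of words forming a basis of $k_0\langle z\rangle/(g)$. It is infinite, because $g$ is homogeneous and has a nonzero zero in a skew-field. In each degree, the words of $\mathcal B$ together with the products $ug_jv$ span the free algebra. This is the nonvanishing of a minor, which is a polynomial over $k_0$ in the coefficients of $g$. So the same is true with $g_j$ replaced by the leading form of $f_j$. By induction on degree, $\mathcal B$ spans $A$.

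Consider a nontrivial combination $\sum\mu_ww$, with $w\in\mathcal B$ and $\mu_w\in k$. Put
$$\gamma=\min_w(\operatorname{ord}\mu_w-N|w|).$$
The coefficient of $t^\gamma$ in $\sum\mu_ww(\alpha)$ is a nontrivial $k_1$-linear combination of the elements $w(\beta)$. It is nonzero because $\beta$ is faithful. Thus $\mathcal B$ is a basis of $A$ and the homomorphism is injective. $\square$

### §3.3 Systems with a nonsingular zero

In this section the ground field is arbitrary and $r\ge1$. All polynomials have integer coefficients.

**III.3.1. Iterated commutators.**

**Lemma 3.3.1.** *Let $\alpha\in D^n$ be a nonsingular zero of $Z_1,\dots,Z_b$. Let $Y_1,\dots,Y_q$ be polynomials whose values at $\alpha$ are free generators of a free skew-field in $D$. Let $S_1,\dots,S_b$ be suffix codes in the letters $Y_i$. Then $\alpha$ is a nonsingular zero of the system*
$$\operatorname{ad}_wZ_l,\qquad 1\le l\le b,\quad w\in S_l .$$

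*Proof.* Since $Z_l(\alpha)=0$, the differential of $\operatorname{ad}_wZ_l$ at $\alpha$ is $\xi_w\,dZ_l(\alpha)$. A relation among these differentials gives $\sum_{w\in S_l}\lambda_{l,w}\xi_w=0$ for each $l$. By Lemma 1.2.3 all $\lambda_{l,w}$ vanish. $\square$

Suppose that the $Y_i$ and $Z_l$ are homogeneous Lie polynomials, and that all $Z_l$ have the same degree $m+1$. Give the letter $Y_i$ the weight $\deg Y_i$, and let $N(e)$ be the number of words of weight $e$. To get equations of degrees $d_j$ we need words of weights $e_j=d_j-m-1$, distributed among $b$ suffix codes.

Assume that $0\le e_1\le\dots\le e_r$, and choose the pairs $(l,w)$ one at a time. At step $j$ there are $bN(e_j)$ candidates. The choice made at step $i<j$ excludes $N(e_j-e_i)$ of them. So the choice is possible if
$$\sum_{i<j}N(e_j-e_i)<bN(e_j)\quad\text{for all }j. \tag{3.1}$$
By Proposition 3.2.2, it remains to find a nonzero $\alpha$ and polynomials $Y_i,Z_l$ as in Lemma 3.3.1 for which (3.1) holds.

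**III.3.2. Proof of Theorem 3.1.1 under condition i).** Let the $Y_i$ be the first $a$ unknowns, and the $Z_l$ the remaining $b=n-a$. Let $\alpha=(x_1,\dots,x_a,0,\dots,0)$ in the free skew-field on $x_1,\dots,x_a$. Here $m=0$ and $N(e)=a^e$. Inequality (3.1) follows from $\sum a^{1-d_j}\le b$. $\square$

**III.3.3. A finer family of alphabets.** For condition ii) we need alphabets whose growth rate is not an integer. They come from Lazard elimination (see [R]).

Denote the unknowns by $u,v_1,\dots,v_{n-1}$. Fix $m\ge0$ and $1\le b\le n-1$. Put $m_l=m$ for $l\le b$, and $m_l=m+1$ for $l>b$. Set
$$Y_{l,i}=\operatorname{ad}_u^iv_l\quad(0\le i<m_l),\qquad Z_l=\operatorname{ad}_u^mv_l\quad(l\le b).$$
We call the set of the $Y_{l,i}$ the alphabet $(m,b)$. The letter $Y_{l,i}$ has weight $i+1$.

Let $K$ be the free skew-field on variables $y_{l,i}$, $0\le i<m_l$, and put $y_{l,m_l}=0$. By I.1.2 b), applied to the dual numbers over $K$, there is a derivation $\delta$ of $K$ with $\delta y_{l,i}=y_{l,i+1}$. Let $D$ be the skew-field of fractions of the Ore extension $K[u;\delta]$, where $[u,y]=\delta y$. Take
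$$\alpha=(u,y_{1,0},\dots,y_{n-1,0}).$$
Then $Y_{l,i}(\alpha)=y_{l,i}$ and $Z_l(\alpha)=0$.

The differential $dZ_l(\alpha)$ is $\xi_u^m\,dv_l$ plus a multiple of $du$. By Lemma 1.2.3 for $k(u)\subset D$, the equality $\lambda\xi_u^m=0$ implies $\lambda=0$. So the $dZ_l(\alpha)$ are independent, and Lemma 3.3.1 applies.

Let $Y(\tau)$ be the sum of $\tau^{i+1}$ over all letters $Y_{l,i}$. Summing geometric progressions, we get
$$(1-\tau)(1-Y(\tau))=1-n\tau+b\tau^{m+1}+(n-1-b)\tau^{m+2}. \tag{3.2}$$

**Lemma 3.3.2.** *If $Y(\theta)=1$ and $0<\theta<1$, then $1-\theta\le N(e)\theta^e\le1$ for all $e\ge0$.*

*Proof.* Write $Y(\theta X)=\sum_{i\ge1}p_iX^i$, so that $\sum p_i=1$. Put $\nu_e=N(e)\theta^e$. Then $\nu_0=1$ and $\nu_e=\sum_{i=1}^ep_i\nu_{e-i}$ for $e\ge1$. Hence $\nu_e\le1$.

The number of letters of weight $i$ does not increase with $i$, so $p_{i+1}\le\theta p_i$. Therefore $q_i=\sum_{j\ge i}p_j$ satisfies $(1-\theta)q_i\le p_i$. Multiplying the identities
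$$\sum_{i\ge1}q_iX^{i-1}=\frac{1-Y(\theta X)}{1-X},\qquad\sum_{e\ge0}\nu_eX^e=\frac1{1-Y(\theta X)},$$
we get $\sum_{i=1}^eq_i\nu_{e-i}=1$ for $e\ge1$. Hence $\nu_e\ge1-\theta$. $\square$

**III.3.4. Proof of Theorem 3.1.1 under condition ii).** We may assume that
$$\frac1n<\tau\le\frac23,\qquad\sum_j\tau^{d_j}\le\frac{n\tau-1}9. \tag{3.3}$$
This is clear if the given $\tau$ is at most $2/3$. If it is larger, replace it by $2/3$, since
$$\sum(2/3)^{d_j}\le\frac2{3\tau}\sum\tau^{d_j}\le\frac{n-1}{27}\le\frac{2n/3-1}9 .$$

The alphabets form a chain
$$\emptyset=(0,n-1)\subset(0,n-2)\subset\dots\subset(0,1)\subset(1,n-1)\subset\cdots$$
in which each step adds one letter. Along this chain $Y(\tau)$ tends to $(n-1)\tau/(1-\tau)>1$. Let $(m,b)$ be the first alphabet with $Y(\tau)\ge1$.

The preceding alphabet has $Y(\tau)<1$. In particular, the number $q$ of its letters of weight one satisfies $q\tau<1$. We claim that
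$$n\tau-1<3b\tau^{m+1}. \tag{3.4}$$
If $b\le n-2$, the preceding alphabet is $(m,b+1)$, and $q\ge n-2-b$. By (3.2),
$$n\tau-1<\tau^{m+1}\bigl(b+1+(n-2-b)\tau\bigr)<(b+2)\tau^{m+1}.$$
If $b=n-1$, the preceding alphabet is $(m-1,1)$. By (3.2),
$$n\tau-1<\tau^{m+1}(1/\tau+n-2)<2b\tau^{m+1}.$$
This proves (3.4).

Put $e_j=d_j-m-1$. By (3.3) and (3.4),
$$\sum_j\tau^{e_j}<b/3 .$$
All $e_j$ are nonnegative. This is clear for $m=0$. For $m\ge1$ we have $q\ge n-2$, hence $b\tau\le(n-1)\tau<2$. Then $\tau^{e_j}<1/\tau$, and so $e_j\ge0$.

Choose $0<\theta\le\tau$ with $Y(\theta)=1$. Then $\sum\theta^{e_j}<b/3\le b(1-\theta)$. By Lemma 3.3.2,
$$\sum_{i<j}N(e_j-e_i)\le\theta^{-e_j}\sum_{i<j}\theta^{e_i}<b(1-\theta)\theta^{-e_j}\le bN(e_j).$$
This is (3.1), and the theorem is proved. $\square$

**Remark.** Theorem 3.1.1 also holds for infinitely many equations, with the sums in i) and ii) taken over all of them. Embed the algebra defined by each finite subsystem, and take an ultraproduct of the skew-fields.

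## IV. Upper bounds

### §4.1 The Golod–Shafarevich inequality for nonsingular zeros

**Theorem 4.1.1.** *Let $f_1,\dots,f_r\in k\langle z_1,\dots,z_n\rangle$ be forms of degrees $d_j\ge1$ with a nonzero nonsingular zero $\alpha\in D^n$. Then $P(\tau)\le0$ for some $0<\tau\le1$.*

*Proof.* Let $U_m\subset D$ be the $k$-span of all products of at most $m$ of the $\alpha_i$. Put $u_m=\dim U_m$, with $u_m=0$ for $m<0$. Consider the maps of right $D$-spaces
$$\bigoplus_jU_{m-d_j}\otimes D\ \longrightarrow\ \bigoplus_iU_{m-1}\,dz_i\,D\ \longrightarrow\ U_m\otimes D .$$
The first map sends $u\otimes v$ in the $j$-th summand to $u\,df_j(\alpha)\,v$. It is injective because $\alpha$ is nonsingular. The second map sends $u\,dz_i\,v$ to $u\alpha_i\otimes v-u\otimes\alpha_iv$. Its cokernel is spanned by $1\otimes1$.

The composite sends $u\otimes v$ to $uf_j(\alpha)\otimes v-u\otimes f_j(\alpha)v=0$. Comparing dimensions over $D$, we get
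$$u_m-nu_{m-1}+\sum_ju_{m-d_j}\le1\qquad(m\ge0). \tag{4.1}$$

Suppose first that the $\alpha_i$ generate an infinite-dimensional algebra. The numbers $h_m=u_m-u_{m-1}$ are positive and satisfy $h_{m+m'}\le h_mh_{m'}$. Let $\rho\le1$ be the radius of convergence of $H(\tau)=\sum h_m\tau^m$. By submultiplicativity, $h_m\ge\rho^{-m}$, so $H(\tau)\to\infty$ as $\tau\to\rho$. Multiplying (4.1) by $(1-\tau)\tau^m$ and summing gives $P(\tau)H(\tau)\le1$ for $0<\tau<\rho$. Hence $P(\rho)\le0$.

Suppose now that this algebra has finite dimension $u$. For large $m$, (4.1) reads $(1-n+r)u\le1$. If $u\ge2$, then $P(1)=1-n+r\le0$. If $u=1$, then $\alpha\in k^n$ and the ordinary Jacobian matrix at $\alpha$ has rank $r$. By Euler's identity it annihilates $\alpha\ne0$. So again $r\le n-1$. $\square$

Together with III.3.2 this gives an exact statement.

**Corollary 4.1.2.** *Let $d=2$, or let $d\ge2$ divide $n$. There exist $r$ forms of degree $d$ in $n$ unknowns with a nonzero nonsingular zero in a skew-field if and only if $r\le G(n,d)$.*

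By Theorem 2.1.2, these are exactly the values of $r$ for which a nonzero zero can survive all perturbations. For arbitrary degrees, Theorem 4.1.1 and III.3.4 give the same criterion up to the factor $18$.

### §4.2 Generic systems without zeros

For singular zeros we use two published results.

a) (Iyudu and Shkarin [IS, Theorem 1.3].) If $r>(n^2+n)/4$, there is a finite-dimensional algebra with $n$ generators and $r$ quadratic relations, each a monomial or a difference of two monomials.

b) (Mykkeltveit [My].) There is a set of $\frac1d\sum_{i=1}^dn^{\gcd(i,d)}$ words of length $d$ in $n$ letters such that every sufficiently long word contains one of them as a factor.

**Proposition 4.2.1.** *Let $n,d\ge2$. A generic system of $r$ forms of degree $d$ has no nonzero zero in any skew-field if $r\ge2n^d/d$, or if $d=2$ and $r>(n^2+n)/4$.*

*Proof.* Since $d-1\le n^{d/2}$, the number in b) is at most
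$$\frac{n^d+(d-1)n^{d/2}}d\le\frac{2n^d}d .$$
So in both cases some $r$ forms over the prime field generate an ideal containing all words of some length. This is the nonvanishing of a minor, so it also holds for generic forms. Every coordinate of a zero is then nilpotent, hence equal to $0$. $\square$

Corollary 3.1.2 and Proposition 4.2.1 together give the table in the Introduction.
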